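\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremn}{Theorem}[section]
\newtheorem{lemman}[theoremn]{Lemma}
\newtheorem{propositionn}[theoremn]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theoremn]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}

\begin{document}

\title[A relative Alperin fusion theorem]{A sharp relative Alperin fusion theorem\\ and\\ strongly resistant $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a saturated fusion system on $S$, with a strongly closed subgroup $P$. K{\i}zmaz proved a fusion theorem for the morphisms inside $P$. We extend it to all morphisms of $\F$ and determine exactly which subgroups are needed. We then compare resistant and strongly resistant $p$-groups. For every prime $p$ we construct resistant groups that are not strongly resistant. For odd $p$ we give a necessary and sufficient condition for a resistant group to be strongly resistant. It shows that the two notions agree for groups of class two, and for groups whose normal subgroups are generated by at most $p$ elements.
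\end{abstract}
\maketitle

\section{Introduction}

The Alperin--Goldschmidt fusion theorem reduces the study of a saturated fusion system to the automorphisms of a few subgroups. K{\i}zmaz \cite[Theorem A]{K} found a relative form of it: the morphisms inside a strongly closed subgroup $P$ are generated by automorphisms of $P$ and of certain subgroups of $P$. He used it to show that several families of $p$-groups are normal wherever they are strongly closed. Here we first remove the restriction to morphisms inside $P$, and show that the resulting theorem is sharp. We then replace the treatment of individual families by a general criterion.

We begin with the necessary definitions. Groups are finite, except for one amalgamated product, and maps act on the right.

\medskip
\textbf{Definitions}
\begin{enumerate}
\item[(\textbf a)] Let $D\neq1$ be a strongly closed $p$-subgroup of a group $G$. Following \cite{K}, a subgroup $H<G$ is \textbf{strongly $D$-embedded} if it contains a conjugate of $D$ and, for $g\in G-H$, no nontrivial subgroup of $H\cap H^g$ is conjugate into $D$.
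\item[(\textbf b)] Let $\F$ be a saturated fusion system on $S$, let $P$ be strongly $\F$-closed, and let $E$ be any subgroup of $S$. Write $D_E=\Aut_P(E)$ for the group induced on $E$ by $N_P(E)$, and put
\[
I_E=\Aut_{E\cap P}(E),\qquad K_E=\gen{D_E^{\Aut_\F(E)}}.
\]
We call $E$ \textbf{fully $P$-normalized} if $|N_P(E)|\geq|N_P(E')|$ for all $E'\in E^\F$. We call $E$ \textbf{$P$-essential} if
\begin{enumerate}
\item[i)] $E$ is fully $P$-normalized,
\item[ii)] $C_P(E)\leq E$, and
\item[iii)] $D_E>I_E$ and $\Aut_\F(E)/I_E$ has a strongly $D_E/I_E$-embedded subgroup.
\end{enumerate}
If $EP=T$, we call $E$ a \textbf{supplement} in $T$.
\end{enumerate}

Up to $\F$-conjugacy, the $P$-essential subgroups lying in $P$ are the $\F$-essential subgroups with respect to $P$ of \cite{K}.

\begin{theorem}\label{A}
Let $\F$ be a saturated fusion system on a $p$-group $S$, and let $P$ be strongly $\F$-closed.
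\begin{enumerate}
\item[(a)] Let $Q\leq S$ and $\psi\in\Hom_\F(Q,S)$. Then there are $P$-essential subgroups $E_1,\dots,E_n$ $(n\geq0)$ with $E_iP=QP$, automorphisms $\psi_i\in K_{E_i}$, and $\beta\in\Hom_\F(QP,S)$ such that $Q\psi_1\cdots\psi_{i-1}\leq E_i$ for all $i$, and
\[
x\psi=x\psi_1\cdots\psi_n\beta\qquad\text{for all }x\in Q.
\]
\item[(b)] Let $P\leq T\leq S$, and let $\mathfrak E$ be a set of supplements in $T$. Every $\F$-isomorphism between supplements in $T$ is a composite of restrictions of $\F$-automorphisms of members of $\mathfrak E\cup\{T\}$ if and only if $\mathfrak E$ contains an $\F$-conjugate of each $P$-essential supplement in $T$.
\end{enumerate}
\end{theorem}

The ``if'' part of (b) for $T=P$ is \cite[Theorem A]{K}. The ``only if'' part shows that no class of subgroups can be dropped from that theorem. Since $K_E$ centralizes $E/(E\cap P)$, part (a) also refines the known fact that every morphism agrees modulo $P$ with a morphism of $N_\F(P)$ (see \cite{Cr} and \cite[Section II.5]{AKO}). The proof follows the classical induction, as in \cite[Section I.3]{AKO} and \cite{K}. Strong closure cannot be replaced by weak closure (Example \ref{weak}).

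A $p$-group $P$ is \textbf{resistant} if it is normal in every saturated fusion system on $P$. It is \textbf{strongly resistant} \cite{K} if it is normal in every saturated fusion system in which it is strongly closed. By \cite[Theorem C]{K}, various generalized extraspecial, metacyclic and rank two groups are strongly resistant. All of them were known to be resistant \cite{CG,DRV,Sta}. This suggests asking when resistance implies strong resistance. Our second theorem answers the question for odd primes.

\begin{theorem}\label{B}
Let $P$ be a resistant $p$-group. If $p=2$, assume that $P$ has class at most two. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is not strongly resistant.
\item[(b)] $P$ is strongly closed in a finite group $G=\gen{P^G}$ having a normal subgroup $Q$ with $C_P(Q)\leq Q<P$, such that $X=O^p(G/Q)$ is quasisimple, $X$ acts nontrivially on $Q/\Phi(Q)$, and one of the following holds:
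\begin{enumerate}
\item[(i)] $p$ is odd, and $X/Z(X)$ is of Lie type in characteristic different from $p$, with Sylow $p$-subgroups that are abelian but not elementary abelian;
\item[(ii)] $X/Z(X)$ is $Sz(2^n)$ with $p=2$, or ${}^2G_2(3^n)$ with $p=3$, where $n\geq3$ is odd.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, a failure of strong resistance for these groups is always visible in a finite group.

\begin{corollary}\label{C}
A resistant $p$-group $P$ is strongly resistant in each of the following cases.
\begin{enumerate}
\item[(a)] $p$ is odd and every normal subgroup of $P$ is generated by at most $p$ elements.
\item[(b)] $p$ is odd and $P$ has class at most two.
\item[(c)] $p=2$, $P$ has class at most two, and $|P'|\leq32$.
\end{enumerate}
\end{corollary}

For odd $p$, a $p$-group of rank $k$ is generated by at most $k(k+1)/2$ elements \cite[Satz III.12.3]{Hu}. So (a) covers all groups of rank two, also for $p=3$. Together with the resistance results quoted above, the corollary contains \cite[Theorem C]{K} apart from its case of metacyclic $2$-groups. The next theorem shows that some hypothesis on $P$ is needed.

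\begin{theorem}\label{D}
For every prime $p$ there are infinitely many resistant $p$-groups that are not strongly resistant.
\end{theorem}

We do not know whether Theorem \ref{B} holds for $2$-groups of arbitrary class. Theorem \ref{B} and Corollary \ref{C} depend on the classification of the finite simple groups, through \cite{FF} and \cite{Ch}. Theorems \ref{A} and \ref{D} do not.

\medskip
\textbf{The organization of the paper:} Section 2 collects the results that we quote. Theorem \ref{A} is proved in Section 3. In Section 4 we combine it with a pushing up argument to build a saturated fusion system on $P$ itself. This is the main step towards Theorem \ref{B}. The section ends with the proofs of Theorem \ref{B}, Corollary \ref{C} and Theorem \ref{D}.

\section{Preliminaries}

\subsection{Fusion systems}
We use the terminology of \cite{AKO}. In (F1)--(F4), $\F$ is a saturated fusion system on $S$.
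\begin{enumerate}
\item[(F1)] A fully normalized subgroup $R$ is fully automized and receptive. For $Q\in R^\F$, some morphism $N_S(Q)\to N_S(R)$ maps $Q$ onto $R$ \cite[Section I.2]{AKO}.
\item[(F2)] A subgroup is normal in $\F$ if and only if it has a central series whose terms are all strongly closed (Aschbacher; \cite[Proposition I.4.6]{AKO}).
\item[(F3)] If $W$ is fully normalized, then $N_\F(W)$ and $N_S(W)C_\F(W)$ are saturated. If $U\unlhd\F$, then $\F/U$ is saturated \cite[Sections I.5 and II.5]{AKO}.
\item[(F4)] If $R\unlhd\F$ and $C_S(R)\leq R$, then $\F=\F_S(M)$ for a group $M$ with $S\in\Syl_p(M)$ and $C_M(R)\leq R\unlhd M$ \cite[Theorem III.5.10]{AKO}.
\item[(F5)] Let $\G$ be a fusion system on $P$, generated by morphisms between members of a set $\mathcal H$ of subgroups that is closed under $\G$-conjugacy. Suppose that each member of $\mathcal H$ has a fully automized and receptive conjugate. Suppose also that each $\G$-centric subgroup outside $\mathcal H$ has a conjugate $R$ with $\Out_P(R)\cap O_p(\Out_\G(R))\neq1$. Then $\G$ is saturated (Broto, Castellana, Grodal, Levi and Oliver; \cite[Theorem I.3.10]{AKO}).
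\end{enumerate}

Let $P$ be strongly $\F$-closed. We call a morphism between subgroups of $P$ \textbf{global} if it is the restriction of an element of $\Aut_\F(P)$. By (F2), applied to the upper central series, $P\unlhd\F$ if and only if all such morphisms are global. A global automorphism of $R\leq P$ normalizes $\Aut_P(R)$.

\subsection{Strongly closed subgroups of groups}
A $p$-subgroup $D$ of $G$ is \textbf{strongly closed} if, in every $p$-subgroup containing $D$, the elements conjugate into $D$ lie in $D$. This property passes to quotients and to subgroups containing $D$. Each Sylow $p$-subgroup contains exactly one conjugate of $D$. So $D$ is normal in its $p$-overgroups, and $\gen{D^G}$ is transitive on the conjugates of $D$.

\begin{lemman}\label{normal}
Let $D$ be strongly closed in $G$, and let $Y\unlhd G$ normalize $D$ (for example, let $Y$ be a normal $p$-subgroup). Then $Y\cap D\unlhd G$ and $[Y,\gen{D^G}]\leq Y\cap D$.
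\end{lemman}
\begin{proof}[\textbf{Proof}]
The conjugates of $Y\cap D$ lie in $O_p(Y)$, and $O_p(Y)D$ is a $p$-group. Hence they lie in $Y\cap D$. Now conjugate the inclusion $[Y,D]\leq Y\cap D$.
\end{proof}

We call $(G,T)$ a \textbf{minimal pair} if $T$ is a strongly closed $p$-subgroup of $G$ which is not normal in $G$, but is normal in every proper subgroup containing it. Then $N_G(T)$ is the only maximal subgroup containing $T$, and $G=\gen{T,T^g}$ whenever $T^g\neq T$. If $Q$ is the core of $T$ in $G$, Lemma \ref{normal} gives
\begin{equation}\label{min}
Y\unlhd G\text{ and }YT\neq G\quad\Longrightarrow\quad Y\cap T\leq Q\text{ and }[Y,G]\leq Q.
\end{equation}

\begin{theoremn}[Foote; Flores and Foote {\cite[Theorems 1.1, 1.2 and Section 2]{FF}}]\label{FF}
Let $A$ be a strongly closed $p$-subgroup of $G=\gen{A^G}$ which is not a Sylow subgroup. Let $N$ be the largest normal subgroup with $A\cap N\in\Syl_p(N)$, and put $\ov G=G/N$. Then $\ov G=(L_1\times\dots\times L_r)(YA_F)$, where $r\geq1$, the $L_i$ are nonabelian simple normal subgroups, $A_F\leq\ov A$ and $Y=[Y,A_F]$. Each $L_i$ is a simple group as in (i) or (ii) of Theorem \ref{B}, or else $A_F$ centralizes $L_i$ and one of the following holds.
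\begin{enumerate}
\item[(iii)] $L_i\cong U_3(p^n)$, and $\ov A\cap L_i$ is the center of a Sylow $p$-subgroup.
\item[(iv)] $L_i$ is $G_2(q)$ with $3\nmid q$ or $J_2$ $(p=3)$; $Co_2$, $Co_3$, $HS$ or $McL$ $(p=5)$; or $J_4$ $(p=11)$. Here $\ov A\cap L_i$ has order $p$ and is the center of a Sylow $p$-subgroup.
\item[(v)] $L_i\cong J_3$ and $p=3$. Here $\ov A\cap L_i$ has order at least $9$ and lies in $\Omega_1(S_i)\cong C_3^3$ for some $S_i\in\Syl_3(L_i)$.
\end{enumerate}
\end{theoremn}

\subsection{Modules}
An \textbf{offender} on a faithful $\mathbb F_pG$-module $V$ is an elementary abelian $p$-subgroup $A\neq1$ of $G$ with $|V/C_V(A)|\leq|A|$.

\begin{theoremn}[Bundy, Hebbinghaus and Stellmacher {\cite[Section 5]{BHS}}]\label{BHS}
Let $p$ be odd, let $O_p(G)=1$, and suppose that $S\in\Syl_p(G)$ lies in a unique maximal subgroup of $G$. Let $V$ be a faithful $\mathbb F_pG$-module which has an offender and satisfies $C_V(S)\neq C_V(G)$. Then $G=JS$, where $J=E_1\times\dots\times E_r$, the $E_i\cong SL_2(q)$ are permuted transitively by $S$, and $q$ is a power of $p$. Moreover $V=C_V(J)\times\prod_i[V,E_i]$, and $[V,E_i]$ is a natural module for $E_i$.
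\end{theoremn}

\begin{theoremn}[Chermak {\cite[Theorem A]{Ch}}]\label{Ch}
Let $p$ be odd and let $V$ be a faithful irreducible $\mathbb F_pG$-module. Suppose that $G=\gen{A^G}$ for an elementary abelian $p$-subgroup $A$ with $[V,A,A]=1$, and that $G$ has a quasisimple normal subgroup $X$ with $C_G(X)=Z(G)$. Then $X/Z(X)$ is of Lie type in characteristic $p$, or $|A|=p=3$.
\end{theoremn}

\section{Main Results}

In this section and in Sections 4.1 and 4.2, $\F$ is a saturated fusion system on $S$ and $P$ is strongly $\F$-closed.

\subsection{$P$-essential subgroups}
For an $\F$-isomorphism $\phi\colon Q\to R$, put
\[
N^P_\phi=\{x\in N_P(Q)\mid \phi^{-1}c_x\phi\in D_R\}.
\]
Note that $P\nleq Q$ implies $N_P(Q)\nleq Q$, since $N_{QP}(Q)=QN_P(Q)$. For $R\leq P$, the next two lemmas are contained in \cite[Section 3]{K}.

\begin{lemman}\label{ext}
Let $R\leq S$ be fully $P$-normalized and let $Q\in R^\F$.
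\begin{enumerate}
\item[(a)] There is $\chi\in\Hom_\F(QN_P(Q),RN_P(R))$ with $Q\chi=R$.
\item[(b)] Every $\F$-isomorphism $\phi\colon Q\to R$ extends to a morphism $QN^P_\phi\to RN_P(R)$.
\item[(c)] $D_R$ is strongly closed in $\Aut_\F(R)$.
\end{enumerate}
Moreover, fully normalized subgroups are fully $P$-normalized.
\end{lemman}
\begin{proof}[\textbf{Proof}]
First let $R$ be any fully normalized subgroup. Then (a), (b) and the last assertion follow from (F1) and the strong closure of $P$. Suppose that $x\in N_P(R)$, $\alpha\in\Aut_\F(R)$ and $c_x^\alpha\in\Aut_S(R)$. Then $\alpha$ has an extension $\hat\alpha$ defined at $x$, and $c_x^\alpha=c_{x\hat\alpha}\in D_R$. This gives (c).

In general, let $R^*$ be a fully normalized conjugate of $R$. By (a) for $R^*$, some morphism $RN_P(R)\to R^*N_P(R^*)$ maps $R$ onto $R^*$. It maps $N_P(R)$ onto $N_P(R^*)$, because $|N_P(R)|$ is maximal. So it is an isomorphism, and it carries (a)--(c) from $R^*$ back to $R$.
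\end{proof}

Put $H_R=\gen{\alpha\in\Aut_\F(R)\mid N^P_\alpha\nleq R}$.

\begin{lemman}\label{ess}
Let $R$ be fully $P$-normalized with $P\nleq R$. Then $H_R$ contains $N_{\Aut_\F(R)}(D_R)$, and $\Aut_\F(R)=K_RH_R$. Moreover, $H_R<\Aut_\F(R)$ if and only if $R$ is $P$-essential.
\end{lemman}
\begin{proof}[\textbf{Proof}]
If $\alpha$ normalizes $D_R$, then $N_\alpha^P=N_P(R)\nleq R$. Lemma \ref{ext}(c) and the Frattini argument now give the factorization.

If $C_P(R)\nleq R$, then $H_R=\Aut_\F(R)$, as $C_P(R)\leq N_\alpha^P$ for all $\alpha$. Otherwise $D=D_R/I_R$ is isomorphic to $N_P(R)/(R\cap P)\neq1$, and $H_R/I_R$ is generated by the elements $g\in\Aut_\F(R)/I_R$ with $D\cap D^g\neq1$. By \cite[Lemma 3.20]{K}, these generate a proper subgroup exactly when a strongly $D$-embedded subgroup exists.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
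(a) Call a morphism \emph{good} if it has a factorization as stated. If $\beta\in\Hom_\F(EP,S)$, then $P\beta=P$. So $E\beta$ is $P$-essential whenever $E$ is, and $\beta^{-1}K_E\beta=K_{E\beta}$. Hence a factor $\beta$ can always be moved to the right end of a product. It follows that composites and inverses of good isomorphisms are good.

We use induction on $|P:Q\cap P|$, which depends only on $Q^\F$. If $P\leq Q$, take $\beta=\psi$. Let $P\nleq Q$. By induction, a morphism defined on a conjugate $Q'$ of $Q$ is good if it extends to a subgroup of $Q'P$ properly containing $Q'$.

Let $R\in Q^\F$ be fully $P$-normalized. Lemma \ref{ext}(a) then gives good isomorphisms $Q\to R$ and $Q\psi\to R$. So we may assume that $\psi\in\Aut_\F(R)$. The elements of $H_R$ are good by Lemma \ref{ext}(b). If $R$ is $P$-essential, so are the elements of $K_R$. Lemma \ref{ess} completes the induction.

(b) Suppose that $\mathfrak E$ contains the stated conjugates. Let $\psi\colon Q\to Q'$ be an isomorphism between supplements in $T$, and use the same induction. We may assume $Q<T$. Apply (a) to an isomorphism from $Q$ onto a fully $P$-normalized subgroup, and omit the factor $\beta$. This gives a fully $P$-normalized $R\in Q^\F$ with $RP=T$.

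For conjugates of $Q$ that are supplements in $T$, the morphisms in Lemma \ref{ext}(a) are isomorphisms between larger supplements. So are the extensions of the generators of $H_R$. By induction, all of these are composites of the required kind. This suffices unless $R$ is $P$-essential. In that case choose $E\in\mathfrak E\cap R^\F$ and $\chi\colon E\to R$ as in Lemma \ref{ext}(a), and note that $\Aut_\F(R)=\chi^{-1}\Aut_\F(E)\chi$.

Conversely, suppose that $\mathfrak E\cup\{T\}$ has the generation property but contains no conjugate of the $P$-essential supplement $R$. For each $Q\in R^\F$ choose $\chi_Q$ as in Lemma \ref{ext}(a), with $\chi_R$ the identity. Every $\alpha\in\Aut_\F(R)$ is a composite of isomorphisms $\phi\colon Q\to Q'$ between supplements, each of which extends to some $E$ with $Q<E\leq T$. Since $E=Q(E\cap P)$, there is $x\in N_{E\cap P}(Q)-Q$. For $\gamma=\chi_Q^{-1}\phi\chi_{Q'}\in\Aut_\F(R)$ we have $x\chi_Q\in N_\gamma^P-R$, and so $\gamma\in H_R$. As $\alpha$ is the product of these $\gamma$, we get $H_R=\Aut_\F(R)$. This contradicts Lemma \ref{ess}.
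\end{proof}

\subsection{An example}

\begin{example}\label{weak}
If $P$ is only weakly closed, a morphism inside $P$ need not be a composite of restrictions of automorphisms of subgroups of $P$.

In $X=SL_3(p)$ there are Sylow $p$-subgroups $T$ and $T'$ which no element interchanges, because the Weyl group has an element of order $3$. Let $V$ be the module of functions $\Syl_p(X)\to\mathbb F_p$, and let $G=V\rtimes X$. Let $V_T$ consist of the functions vanishing at $T$, and put $P=P_T=V_TT$. Since $[V,T]\leq V_T$, the conjugates of $P$ are the groups $P_{T''}$ with $T''\in\Syl_p(X)$. Thus $P$ is weakly closed in $VT\in\Syl_p(G)$.

The group $Q=V_T\cap V_{T'}$ lies in exactly two conjugates of $P$, namely $P$ and $P_{T'}$, and these cannot be interchanged. Hence $N_G(R)\leq N_G(P)$ whenever $Q^h\leq R\leq P$ with $h\in N_G(P)$. Choose $g$ with $P_{T'}^g=P$. If $c_g\colon Q\to P$ were a composite of the above kind, we would get $g\in C_G(Q)N_G(P)=N_G(P)$, which is false.
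\end{example}

\section{Applications}

To prove Theorem \ref{B}, we must pass from a fusion system on $S$ to a saturated fusion system on $P$. The difficult case is the one in which the following condition holds.
\begin{enumerate}
\item[(N)] If $R\unlhd P$ and $C_P(R)\leq R$, then $D_R\unlhd\Aut_\F(R)$.
\end{enumerate}

\begin{theoremn}\label{descent}
Let $p$ be odd. If \textup{(N)} holds and $P$ is not normal in $\F$, then $\F$ contains a saturated fusion system on $P$ in which $P$ is not normal.
\end{theoremn}

The proof occupies the next two subsections. It uses the amalgam method in the manner of Stellmacher \cite{Ste}. Pushing up was applied to saturated fusion systems by Aschbacher \cite{As} and Henke \cite{He}. The subgroup that we find resembles the pearls of Grazian \cite{Gr}, and the final construction is modeled on \cite[Proposition 5.1]{BLO}.

\subsection{Pushing up}

\begin{lemman}\label{model}
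Let $R\leq P$ be fully normalized with $C_P(R)\leq R$, and put $T=N_P(R)$. There is a group $M\geq T$ with the following properties.
\begin{enumerate}
\item[(a)] $T$ is strongly closed in $M$, $R\unlhd M$, and $\Aut_M(R)=\Aut_\F(R)$.
\item[(b)] Conjugation maps in $M$ between subgroups of $T$ belong to $\F$.
\item[(c)] An element $g\in M$ normalizes $T$ if and only if $c_g|_R$ normalizes $D_R$.
\end{enumerate}
\end{lemman}
\begin{proof}[\textbf{Proof}]
Put $R^+=RC_S(R)$, so that $R^+\cap P=R$. For any morphism $\phi$ on $R^+$ we have $R^+\phi\cap P=R\phi$. Hence $|N_S(R^+\phi)|\leq|N_S(R\phi)|\leq|N_S(R)|=|N_S(R^+)|$, and $R^+$ is fully normalized. Let $M$ be given by (F4) for $R^+\unlhd N_\F(R^+)$. Every element of $\Aut_\F(R)$ extends to $R^+$, so (a) and (b) hold.

The group $Y=C_M(R)\cap C_M(R^+/R)$ is a normal $p$-subgroup of $M$. Since $T$ centralizes $R^+/R$, we have $[C_M(R),T]\leq Y$. So the $C_M(R)$-conjugates of $T$ lie in $TY$, and thus equal $T$. Now if $c_g|_R$ normalizes $D_R$, then $T^g\leq TC_M(R)\leq N_M(T)$, whence $T^g=T$. The converse is clear.
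\end{proof}

\begin{propositionn}\label{push}
Assume the hypotheses of Theorem \ref{descent}. Put $Z=\Omega_1(Z(P))$, and assume also:
\begin{enumerate}
\item[(M)] A morphism between subgroups of $P$ is global if it maps some nontrivial element of $Z$ into $Z$.
\end{enumerate}
Then there are a fully $P$-normalized $Q<P$ with $C_P(Q)\leq Q$, and a group $L\leq\Aut_\F(Q)$, such that:
\begin{enumerate}
\item[(a)] $D_Q\in\Syl_p(L)$ and $L/\Inn(Q)\cong SL_2(q)$ for a power $q$ of $p$;
\item[(b)] the elements of $N_L(D_Q)$ are global;
\item[(c)] if $y\in P$ and $C_P(Q\cap Q^y)\leq Q\cap Q^y$, then $Q^y=Q$.
\end{enumerate}
\end{propositionn}

\begin{proof}[\textbf{Proof}]
Call $R\leq P$ \emph{active} if it is fully $P$-normalized, $C_P(R)\leq R$, and $D_R$ is not normal in $\Aut_\F(R)$. The $P$-essential subgroups of $P$ are active by Lemma \ref{ess}, and they exist by Theorem \ref{A}. Choose an active $R$ for which $T=N_P(R)$ has maximal order. By Lemma \ref{ext} we may take $R$ fully normalized. By (N) we have $T<P$.

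\smallskip
\emph{Step 1. Let $X\leq P$. If $|X|\geq|T|$, every morphism on $X$ is global. If $|N_P(X)|\geq|T|$, then $X$ is fully $P$-normalized. If $|N_P(X)|>|T|$, every element of $\Aut_\F(X)$ is global.}

A $P$-essential subgroup $E\leq P$ satisfies $|E|<|N_P(E)|\leq|T|$. So Theorem \ref{A} gives the first claim. The second follows, since the morphism of Lemma \ref{ext}(a) on $N_P(X)$ is global. For the third, put $W=XC_P(X)$. By Lemma \ref{ext}(b), each $\alpha\in\Aut_\F(X)$ extends to an automorphism of $W$. As $|N_P(W)|>|T|$, the group $W$ is fully $P$-normalized but not active. So the extension normalizes $D_W$. It therefore extends to $N_P(W)$, and is global.

\smallskip
\emph{Step 2. A minimal pair.}

Take $M$ from Lemma \ref{model}. Then $T$ is not normal in $M$, so there is $G\leq M$ such that $(G,T)$ is a minimal pair. Put $N=N_G(T)$, and note that $Z\leq R$. By Step 1, $N$ normalizes $Z$. If $g\in G$ and $Z\cap Z^g\neq1$, then $c_g|_R$ is global by (M), and $g\in N$ by Lemma \ref{model}(c). Thus
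\begin{equation}\label{TI}
N=N_G(Z),\qquad Z\cap Z^g=1\quad\text{for }g\in G-N.
\end{equation}
Global maps preserve $Z$. So Step 1 and \eqref{TI} give
\begin{equation}\label{max}
C\leq T,\quad C\unlhd G,\quad C\cap Z\neq1\quad\Longrightarrow\quad N_P(C)=T.
\end{equation}

Let $Q\geq R$ be the core of $T$ in $G$. Then $C_P(Q)\leq Q$ and $N_P(Q)=T$, and $Q$ is fully $P$-normalized. Let $T\leq S_G\in\Syl_p(G)$. As $S_G\leq N$, we can choose $1\neq z\in C_Z(S_G)$. Put
\[
V=\gen{z^G}\leq\Omega_1(Z(Q)),\qquad Z_0=Z\cap V,\qquad\ov G=G/C_G(V).
\]
Since $O_p(\ov G)$ centralizes $z$, it is trivial. By \eqref{TI} we have $C_G(V)\leq N$. So \eqref{min} gives
\begin{equation}\label{cent}
C_T(V)=Q,\qquad[C_G(V),G]\leq Q.
\end{equation}

\smallskip
\emph{Step 3. $\ov G\cong SL_2(q)$, $V$ is its natural module, $\ov T\in\Syl_p(\ov G)$ and $Z_0=C_V(T)$.}

Put $H=N_P(T)>T$, and let $\widehat G=G*_TH$. Form a graph on the right cosets of $G$ in $\widehat G$ as follows. For $g\in\widehat G$ and $x\in H-T$, join $Gg$ and $Gxg$ by an edge with \emph{label} $(T^g,H^g,Z_0^g)$. The same label is obtained from $xg$ in place of $g$. The graph is connected. For a vertex $\delta=Gg$, write $G_\delta,Q_\delta,V_\delta$ for $G^g,Q^g,V^g$.

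By \eqref{max}, $\gen{V^{\widehat G}}\nleq Q$. So there is a path $\delta_0,\dots,\delta_b$ with $V_{\delta_0}\nleq Q_{\delta_b}$. Take $b$ as small as possible, and call such paths of length $b$ \emph{critical}. We abbreviate the subscript $\delta_i$ to $i$. Let $(T_i,H_i,Z_i)$ be the label of the $i$th edge, for $1\leq i\leq b$. By minimality,
\[
V_0\leq Q_{b-1}\leq T_b\leq G_b,\qquad V_b\leq Q_1\leq T_1\leq G_0.
\]
By \eqref{cent} we have $[V_0,V_b]\neq1$, and hence $V_b\nleq Q_0$. Comparing $|V_0:C_{V_0}(V_b)|$ with $|V_b:C_{V_b}(V_0)|$, we see that one of $V_0,V_b$ induces an offender on the other. So Theorem \ref{BHS} applies to $\ov G$ and $V$, and we use its notation.

By \eqref{min}, the normal subgroup $Z(J)$ is central in $\ov G$. Hence $r=1$ and $J\cong SL_2(q)$. The central involution of $J$ lies in $\ov N$, so it normalizes $Z_0$. Therefore the component of $z$ in $C_V(J)$ lies in $Z$. This component is trivial by \eqref{TI}, since $J\nleq\ov N$. So $V=[V,J]$ is the natural module, and $\ov G\leq\Gamma L_2(q)$.

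Put $B=\ov{S_G}\cap J$. Then $B$ is self-centralizing in $\ov{S_G}$ and $[B,\ov T]\leq B\cap\ov T$, so $B\cap\ov T\neq1$. By strong closure $N_J(B)$ normalizes $B\cap\ov T$. As $N_J(B)$ is irreducible on $B$, we get $B\leq\ov T$. Now $N_{\ov G}(B)$ is a proper subgroup containing $\ov T$, so $N_J(B)\leq\ov N$. Since $N_J(B)$ is transitive on the nontrivial elements of $C_V(B)$, we get $Z_0=C_V(B)$. As $\ov T$ centralizes this line, it is $\mathbb F_q$-linear. Thus $\ov T=B$ and $\ov G=J$.

\smallskip
\emph{Step 4. There is $x\in H$ with $V^x\nleq Q$.}

We must show that $b=1$. By Step 3, $[V,t]=C_V(t)=Z_0$ for all $t\in T-Q$. So on every critical path we have
\begin{equation}\label{crit}
Z_1=[V_0,V_b]=Z_b.
\end{equation}
Suppose that $b\geq2$. Conjugate $(T_1,H_1,Z_1)$ by an element of $G_0$ to a triple $(T',H',Z')$ with $Z'\neq Z_1$. Then $V_b$ does not normalize $Z'$, and so $G_0=\gen{T',V_b}$.

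Let $h\in H'-T'$. The vertex $\gamma=\delta_0h$ is joined to $\delta_0$ by an edge with label $(T',H',Z')$. If $V_\gamma\nleq Q_{b-1}$, then $\gamma,\delta_0,\dots,\delta_{b-1}$ is critical, and \eqref{crit} gives $Z'\leq V_{b-1}\leq Q_b$. Then $V_b$ centralizes $Z'$, a contradiction.

Hence $C=\gen{V_0^{H'}}$ lies in $Q_{b-1}\leq T_b$, and $[C,V_b]\leq Z_b=Z_1\leq C$. So the subgroup $C$ of $T'$ is normalized by both $G_0$ and $H'$. After conjugation, this contradicts \eqref{max}.

\smallskip
\emph{Step 5. Proof of (a) and (b).}

The group $V^x$ is normal in $T$ and does not commute with $V$. So $V^x\cap Q=C_{V^x}(V)=Z_0$. Hence $T=QV^x$ and $[Q,V^x]\leq V$.

Let $K$ be the group of automorphisms of $Q$ induced by the normal closure of $V^x$ in $G$. It centralizes $Q/V$ and induces $SL_2(q)$ on $V$. Also $C_K(V)$ embeds in $\Hom(Q/V,V)$. Choose an involution $\tau\in K$ inverting $V$. Then
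\[
Q=V\times Y,\qquad\text{where }Y=C_Q(\tau).
\]
As $\tau$ inverts $C_K(V)$, \eqref{cent} gives $C_K(V)=[C_K(V),\tau]\leq\Inn(Q)$. An inner automorphism of $V\times Y$ that centralizes $Q/V$ is trivial. So $K\cong SL_2(q)$. In particular $K$ commutes with $\tau$, so it normalizes $Y$, and hence centralizes $Y$.

Now $L=K\Inn(Q)$ satisfies (a). Part (b) follows from Lemma \ref{ext}(b) and Step 1.

\smallskip
\emph{Step 6. No $\F$-conjugate of $z$ lies in $Y$.}

Suppose that $e\in Y$ is conjugate to $z$. By Lemma \ref{ext}(b) there is $\theta\in\Hom_\F(C_P(e),P)$ with $e\theta=z$. Both $V$ and $V^x$ centralize $e$. Put $W=V\gen e$. For $k\in K$, the automorphism $\theta^{-1}k\theta$ of $W\theta$ fixes $z$. By (M) it normalizes $\Aut_P(W\theta)$. So the $K$-conjugates of $\Aut_{V^x}(W)$ generate a $p$-group. But they induce $SL_2(q)$ on $V$, a contradiction.

\smallskip
\emph{Step 7. Proof of (c).}

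Suppose that $E=Q\cap Q^y$ contains $C_P(E)$. Then $A=VV^y\leq Z(E)$. Let $K'$ and $\tau'$ be the conjugates of $K$ and $\tau$ under $c_y$. Both $K$ and $K'$ normalize $E$ and $A$, and centralize $E/A$. Let $\Gamma\leq\Aut_\F(E)$ be generated by their restrictions.

Put $Y_1=A\cap Y$, so that $A=V\times Y_1$. The nontrivial elements of $V$ and $V^y$ are conjugate to $z$. If $1\neq u\in Y_1$, there is $v\in V$ with $1\neq vu\in V^y$, and $v\neq1$ by Step 6. Since $K$ is transitive on $Vu-\{u\}$, the conjugates of $z$ in $A$ are exactly the elements of $A-Y_1$. By symmetry, $Y_1=A\cap Y^y$. So $\Gamma$ centralizes $Y_1$. Hence $O=C_\Gamma(A/Y_1)$ is a normal $p$-subgroup of $\Gamma$, and it contains $\tau\tau'|_E$.

Choose $\chi\in\Hom_\F(N_P(E),P)$ with $E\chi$ fully $P$-normalized. We claim that $z\in E\chi$. Take $\theta\in\Hom_\F(C_P(z\chi),P)$ with $z\chi\theta=z$. By (M), $\chi\theta$ is global, so $E\chi\theta$ contains its centralizer in $P$. In particular it contains $z\theta$, which proves the claim.

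By Lemma \ref{ext}(c), $\chi D_{E\chi}\chi^{-1}$ is strongly closed in $\Aut_\F(E)$. It fixes $z\chi^{-1}$, and it contains the subgroup $D=\Aut_{V^x}(E)$ of $\Gamma$. Let $\Delta$ be a conjugate of $\chi D_{E\chi}\chi^{-1}$ lying in a common Sylow $p$-subgroup with $OD$. Then $\Delta$ fixes a conjugate $e\in E$ of $z$. By strong closure,
\[
D\leq\Delta,\qquad\Delta\cap O\unlhd\Gamma,\qquad[O,D]\leq\Delta\cap O.
\]
The $\Gamma$-invariant group $C_E(\Delta\cap O)$ contains $e$, and $e\notin Y$ by Step 6. So it contains $[e,K]=V$, and hence $A$.

Thus $D$ centralizes $O/C_O(A)$. So does $K$, whose restriction to $E$ is generated by conjugates of $D$. It follows that $\tau$ and $\tau'$ commute on $A$. Their product is a $p$-element, so they agree on $A$, and $V=[A,\tau]=[A,\tau']=V^y$. Finally $C_P(V)=Q$, because $N_{C_P(V)}(Q)=C_T(V)=Q$. Hence $Q^y=Q$.
\end{proof}

\subsection{A saturated fusion system on $P$}

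\begin{proof}[\textbf{Proof of Theorem \ref{descent}}]
Consider the pairs $(\F_0,U)$ in which $\F_0$ is a saturated subsystem of $\F$ on an overgroup of $P$, the group $P$ is not normal in $\F_0$, the subgroup $U\leq P$ is normal in $\F_0$, and $\Aut_{\F_0}(U)$ is a $p$-group. One such pair is $(\F,1)$. Choose a pair with $|U|$ maximal. Since (N) passes to $\F_0$, we may assume that $\F_0=\F$. Note that
\begin{equation}\label{ker}
C_{\Aut_\F(R)}(R/U)\leq O_p(\Aut_\F(R))\qquad\text{whenever }U\leq R\leq P.
\end{equation}

\emph{Step 1. Proposition \ref{push} applies to $\ov\F=\F/U$ and $\ov P=P/U$.}

Condition (N) passes to the quotient. Since $\Aut_\F(U)=\Aut_S(U)$, the subgroups $U\cap Z_i(S)$ are strongly closed. If $\ov P\unlhd\ov\F$, these and the preimages of the $Z_i(\ov P)$ would give $P\unlhd\F$ by (F2). So $\ov P$ is not normal in $\ov\F$.

For (M), let $\phi$ be a morphism between subgroups of $P$ with $W\phi=W'$, where $W/U$ and $W'/U$ are central subgroups of order $p$ in $\ov P$. We show that $\phi$ is global. Both $W$ and $W'$ are normal in $P$. By (F1), after composing with elements of $\Aut_\F(P)$, we may assume that $W=W'$ is fully normalized. By \eqref{ker} and Lemmas \ref{ext}(c) and \ref{normal}, $D_W\unlhd\Aut_\F(W)$. So $\phi|_W$ is global, and we may assume that it is the identity. Then $\phi$ belongs to the saturated system $N_S(W)C_\F(W)$. By the maximality of $U$, the group $P$ is normal in that system. Hence $\phi$ is global.

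\smallskip
\emph{Step 2. Lifting to $P$.}

Let $\ov Q=Q/U$ and $\ov L$ be given by Proposition \ref{push}. Then $Q$ is fully $P$-normalized and $C_P(Q)\leq Q$. Let $\widetilde L$ be the preimage of $\ov L$ in $\Aut_\F(Q)$, and let $L$ be the normal closure of $D_Q$ in $\widetilde L$. By \eqref{ker}, $\widetilde L/O_p(\widetilde L)\cong SL_2(q)$, and so $\widetilde L=LO_p(\widetilde L)$. Also $O_p(\widetilde L)\cap D_Q=\Inn(Q)$, as $C_{\ov P}(\ov Q)\leq\ov Q$.

By Lemma \ref{normal}, $L^*=L/\Inn(Q)$ is a central extension of $SL_2(q)$ by a $p$-group $C$. It has the abelian Sylow subgroup $D\times C$, where $D=\Out_P(Q)$ is strongly closed. By Burnside's fusion theorem and the focal subgroup theorem, $(D\times C)\cap[L^*,L^*]\leq D$. As $L^*$ is generated by its conjugates of $D$, we have $L^*=[L^*,L^*]D$. Hence $C=1$. Thus $L^*\cong SL_2(q)$ and $D_Q\in\Syl_p(L)$.

By Proposition \ref{push}(b), some $\alpha\in\Aut_\F(P)$ induces on $\ov Q$ an element of order $q-1$ of $N_{\ov L}(D_{\ov Q})$. Replace $\alpha$ by its $p'$-part. Since $\widetilde L/L$ is a $p$-group, $\alpha|_Q\in L$. So $N_L(D_Q)=D_Q\gen{\alpha|_Q}$. Put
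\[
\G_0=\F_P(P\rtimes\gen\alpha),\qquad\G=\gen{\G_0,L}\subseteq\F.
\]
As $D_Q$ is not normal in $L$, the group $P$ is not normal in $\G$.

\smallskip
\emph{Step 3. $\G$ is saturated.}

Let $\mathcal H$ be the set of subgroups of $P$ that are not $P$-conjugate to a proper subgroup of $Q$. It contains $P$ and $Q$. It is closed under $\G$-conjugacy, because $Q\alpha=Q$. We check the conditions of (F5).

If $X\in\mathcal H$ is not $P$-conjugate to $Q$, then the $\G$-morphisms on $X$ lie in the saturated system $\G_0$. So $X$ has a fully automized and receptive conjugate. Next, $\Aut_\G(Q)=L$, so $Q$ is fully automized. Every $\G$-isomorphism onto $Q$ is a conjugation in $P$ followed by some $\lambda\in L$. Distinct Sylow $p$-subgroups of $SL_2(q)$ meet trivially. So either $N_\lambda=Q$, or $\lambda\in N_L(D_Q)$ and $\lambda$ extends to $P$ in $\G_0$. Thus $Q$ is receptive.

Now let $R\notin\mathcal H$ be $\G$-centric. It suffices to find, for some conjugate of $R$, an element of $P$ outside that conjugate which acts on it as an element of $O_p$ of its $\G$-automorphism group. If $U\nleq R$, any element of $N_U(R)-R$ will do, since $U\unlhd\F$. So let $U\leq R$. By \eqref{ker}, we may assume that $C_{\ov P}(\ov{R'})\leq\ov{R'}$ for every $R'\in R^\G$.

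By Proposition \ref{push}(c), each such $R'$ lies in exactly one $P$-conjugate $Q(R')$ of $Q$. An isomorphism $R'\to R''$ which lies in $\G_0$, or is a restriction of an element of $L$, therefore extends to an isomorphism $Q(R')\to Q(R'')$. So every element of $\Aut_\G(R)$ extends to an automorphism of $Q(R)$. Hence $\Aut_{Q(R)}(R)\unlhd\Aut_\G(R)$, and any element of $N_{Q(R)}(R)-R$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{B} and Corollary \ref{C}}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Assume (b), and let $P\leq S\in\Syl_p(G)$. If $P\unlhd\F_S(G)$, then $\Aut_P(Q)\unlhd\Aut_G(Q)$. As $G=\gen{P^G}$, this makes $\Aut_G(Q)$ a $p$-group. But the perfect group $X$ acts nontrivially on $Q/\Phi(Q)$. So (a) holds.

Conversely, let $P$ be strongly closed but not normal in a saturated fusion system $\F$. Then (N) fails. For odd $p$, this follows from Theorem \ref{descent}, since $P$ is resistant. If $P$ has class at most two, Theorem \ref{A} provides a $P$-essential subgroup of $P$. It contains $Z(P)\geq P'$, so it is normal in $P$, and it violates (N) by Lemma \ref{ess}.

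Choose $R\unlhd P$ violating (N). By (F1) we may take $R$ fully normalized. In the group $M$ of Lemma \ref{model}, choose $G$ such that $(G,P)$ is a minimal pair. Then $G=\gen{P^G}$, and $D_R$ is not normal in $\Aut_G(R)$. Since $P$ is resistant, $P\notin\Syl_p(G)$.

Let $Q\geq R$ be the core of $P$ in $G$. Apply Theorem \ref{FF} to $G/Q$ and $A=P/Q$, and write $\ov G=(G/Q)/N$. As $A\in\Syl_p(NA)$, we have $NA\neq G/Q$. So $N$ is central by \eqref{min}. Again by \eqref{min}, $C_{\ov G}(L_1)$ is central and meets $\ov A$ trivially. Thus $r=1$.

In cases (iii)--(v) we also get $A_F=1$, so that $\ov G=L_1$. In each of these cases, a proper subgroup of $L_1$ contains $\ov A$ without normalizing it (see \cite{Atlas} for the sporadic groups).
\begin{itemize}
\item In (iii), $\ov A$ is a Sylow subgroup of a subgroup $SL_2(p^n)$.
\item In (iv), $L_1$ has $p$-rank two and contains $U_3(p)$; for $G_2(q)$ this is the subgroup $G_2(2)'$. So a conjugate of $\ov A$ is the center of a Sylow $p$-subgroup of $U_3(p)$, and lies in a subgroup $SL_2(p)$.
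\item In (v), $J_3$ contains $C_3\times A_6$, whose Sylow $3$-subgroups are conjugate to $\Omega_1(S_1)$. So a conjugate of $\ov A$ lies in this subgroup and meets $A_6$ nontrivially.
\end{itemize}
This contradicts minimality. Hence $L_1$ is as in (i) or (ii).

The derived group $X$ of the preimage of $L_1$ in $G/Q$ is quasisimple. By \eqref{min}, $G/Q=XA$, so $X=O^p(G/Q)$. Finally, $\Aut_G(R)$ is not a $p$-group, and so neither is $\Aut_G(Q)$. Hence $X$ acts nontrivially on $Q/\Phi(Q)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C}}]
Suppose that $P$ is not strongly resistant, and take $G$, $Q$ and $X$ from the preceding proof. Then $X/Z(X)$ has elements of order $p^2$. Let $W$ be a $G$-composition factor of $Q/\Phi(Q)$ on which $X$ acts nontrivially. Let tildes denote images in $GL(W)$. Since $(G,P)$ is a minimal pair, $\widetilde G$ is generated by two conjugates of $\widetilde P$.

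(a) Here $\dim W\leq p$. So $GL(W)$ has no element of order $p^2$, a contradiction.

(b) Here $[W,P,P]=1$, so $\widetilde P$ is elementary abelian. By \eqref{min}, $C_{\widetilde G}(\widetilde X)=Z(\widetilde G)$. Thus Theorem \ref{Ch} applies.

Suppose that $X/Z(X)$ is of Lie type in characteristic $p$. Among such groups only $PSL_2(p^n)$ and ${}^2G_2(3)'$ have abelian Sylow $p$-subgroups. So $X/Z(X)\cong{}^2G_2(3^n)'$ for some $n\geq1$. These groups have trivial multiplier and abelian Sylow $2$-subgroups. Hence $\widetilde G$ has abelian Sylow $2$-subgroups. Since $O_p(\widetilde G)=1$, no nontrivial $p$-element of $\widetilde G$ is then quadratic on $W$ \cite[Theorem 3.8.4]{Gor}, a contradiction.

So $|\widetilde P|=p$, and $\widetilde G=\gen{1+a,1+b}$ with $a^2=b^2=0$. The element $ab+ba$ commutes with $a$ and $b$. Hence the simple algebra spanned by $\widetilde G$ is spanned over its center by $1,a,b,ab$. So $\widetilde G$ embeds in some $GL_2(p^m)$. That group has no element of order $p^2$, a contradiction.

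(c) Here $|W|\leq|[W,P]|^2\leq|P'|^2\leq2^{10}$. But $|Sz(2^n)|$ is divisible by a primitive prime divisor of $2^{4n}-1$. So $\dim W\geq4n\geq12$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
Let $X$ be $Sz(8)$, $PSL_2(8)$ or $Sz(32)$ for $p=2$, $3$ or $5$ respectively. For $p\geq7$, let $X=PSL_2(\ell)$, where $\ell$ is a prime with $\ell\equiv-1\pmod{p^2}$. The elements of order dividing $p$ in a Sylow $p$-subgroup of $X$ form a strongly closed subgroup $D$. The subgroup lists of Dickson \cite[II.8.27]{Hu} and Suzuki \cite{Su} show that
\begin{equation}\label{X}
D\notin\Syl_p(X),\text{ and every proper subgroup of $X$ containing $D$ normalizes $D$.}
\end{equation}
Also, all subgroups of order $p$ in $X$ are conjugate.

We need a nonsplit extension by $X$ of a $p$-group with few automorphisms. Groups with prescribed automorphisms go back to Bryant and Kov\'acs \cite{BK}, and nonsplit extensions with strongly closed subgroups appear in \cite[Section 4]{FF}. The following explicit construction has both features.

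\begin{propositionn}\label{rigid}
There are groups $G$ of arbitrarily large order with a normal $p$-subgroup $Q$ such that $G/Q=X$ and the following hold.
\begin{enumerate}
\item[(a)] $Q'$ is central in $Q$ and is the regular module $\mathbb F_pX$.
\item[(b)] Every element of order $p$ in $G$ lies in $Z(Q)$.
\item[(c)] The map $\Aut(Q)\to GL(Q')$ has image in $\mathbb F_p^\times\times X$, and its kernel is a $p$-group.
\end{enumerate}
\end{propositionn}

\begin{proof}[\textbf{Proof}]
Choose distinct integers $k_Y\geq2$, one for each subgroup $Y\leq X$, and an integer $k$ larger than all of them. Let $\Sigma$ be the set of all right cosets of all subgroups of $X$. For a coset $c$ of $Y$, put
\[
\widehat H_c=\gen{x_c,s_c\mid x_c^{p^{k+1}}=s_c^{p^{k_Y+1}}=1,\ x_c^{s_c}=x_c^{1+p^{k-1}}},\qquad y_c=s_c^p,\qquad H_c=\gen{x_c,y_c}.
\]
Then $H_c$ has index $p$ in $\widehat H_c$. Since $k\geq3$, the element $a_c=[x_c,y_c]$ equals $x_c^{p^k}$, and it is central of order $p$.

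Let $\widehat B=\prod_c\widehat H_c$ and $B=\prod_cH_c$. The group $X$ permutes the factors by right multiplication on $\Sigma$. So $\widehat B/B$ and $B'=\gen{a_c\mid c\in\Sigma}$ are permutation modules on $\Sigma$.

Fix a subgroup $c_0=\gen t$ of order $p$, and view it as a point of $\Sigma$. By Shapiro's lemma there is a $1$-cocycle $X\to\widehat B/B$ whose value at $t$ has nontrivial $c_0$-coordinate. It defines a complement to $\widehat B/B$ in $(\widehat B/B)\rtimes X$. Let $G_0$ be the preimage of this complement in $\widehat B\rtimes X$. Let $C$ be the kernel of the surjective module map
\[
B'\to\mathbb F_pX,\qquad a_c\mapsto\sum_{g\in c}g.
\]
Put $G=G_0/C$ and $Q=B/C$. Then (a) holds, and $|G|$ grows with $k$.

(b) An element of $G_0$ lying over $t$ has the form $ht$, where the $c_0$-coordinate $h_0$ of $h\in\widehat B$ is not in $H_{c_0}$. The $c_0$-coordinate of $(ht)^p$ is $h_0^p\notin\gen{x_{c_0}}$. So $(ht)^p\notin C$. As all subgroups of order $p$ in $X$ are conjugate, $G-Q$ has no element of order $p$. The group $Q/Q'$ is a direct product of cyclic groups of orders $p^k$ and $p^{k_Y}$, all at least $p^2$. So the elements of order $p$ in $Q$ lie in $\Phi(Q)\leq Z(Q)$.

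(c) Write $Q/\Phi(Q)=\bigoplus_c\Pi_c$, where $\Pi_c$ is spanned by the images $\ov x_c$ and $\ov y_c$. For $g\in Q$, the group $[g,Q]$ is spanned by those $a_c$ for which $\ov g$ has a nonzero component in $\Pi_c$. The $a_c$ span distinct lines of $Q'$. So $|[g,Q]|=p$ exactly when $\ov g$ is a nonzero vector of some $\Pi_c$. Hence each $\alpha\in\Aut(Q)$ permutes the planes $\Pi_c$, and it permutes the lines $\gen{a_c}$ in the same way. If $c$ is a coset of $Y$, the least order of an element of $Q/Q'$ lying over a nonzero vector of $\Pi_c$ is $p^{k_Y}$. So this permutation of $\Sigma$ takes cosets of $Y$ to cosets of $Y$.

Taking $Y=1$, we see that $\alpha$ is monomial on the basis $X$ of $Q'$, with underlying permutation $\pi$, say. Taking $Y=X$, we see that its nonzero entries are all equal. Taking $Y=\gen s$ for an involution $s$, we get $(sg)\pi=s(g\pi)$ for all $g\in X$. Involutions generate $X$, so $\pi$ is a right translation. This proves the claim about the image.

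Suppose that $\alpha$ centralizes $Q'$. Then it fixes each $\Pi_c$. It has determinant $1$ there, because it fixes $[x_c,y_c]$. The map $g\mapsto g^{p^k}$ induces a homomorphism $Q/\Phi(Q)\to Q'$ with $\ov x_c\mapsto a_c$ and $\ov y_c\mapsto1$. So $\alpha$ normalizes $\gen{\ov y_c}$ and centralizes $\Pi_c/\gen{\ov y_c}$. Thus $\alpha$ is unipotent on $Q/\Phi(Q)$, and hence is a $p$-element.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
Take $G$ and $Q$ from Proposition \ref{rigid}. Let $P$ be the preimage of $D$ in $G$, and let $P\leq S\in\Syl_p(G)$. Then $P$ is strongly closed in $\F_S(G)$. It is not normal there, since $\Aut_P(Q')=D$ is not normal in $\Aut_G(Q')=X$. So $P$ is not strongly resistant.

Let $\G$ be any saturated fusion system on $P$. By Proposition \ref{rigid}(b), the elements of order dividing $p$ in $P$ form a subgroup $A$ with $Q'\leq A\leq Z(Q)$. It is abelian and strongly $\G$-closed, so $A\unlhd\G$ by (F2). Hence $C_P(A)$ is strongly $\G$-closed. By Proposition \ref{rigid}(a), $C_P(A)=Q$. The central series $1\leq A\leq Q$ now gives $Q\unlhd\G$.

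In particular $\Aut_P(Q)\in\Syl_p(\Aut_\G(Q))$. Consider the projection to $X$ of the image of $\Aut_\G(Q)$ in $\mathbb F_p^\times\times X$. It has $D$ as a Sylow subgroup, so it normalizes $D$ by \eqref{X}. By Proposition \ref{rigid}(c), $\Aut_\G(Q)$ therefore has a normal Sylow $p$-subgroup. By (F4), $\G=\F_P(M)$ for a group $M$ with $M/Z(Q)\cong\Aut_\G(Q)$. Thus $P\unlhd M$, and $P\unlhd\G$. So $P$ is resistant. Since $|P|$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} M. Aschbacher, \emph{Generation of fusion systems of characteristic $2$-type}, Invent. Math. 180 (2010), 225--299.
\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion Systems in Algebra and Topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.
\bibitem{BLO} C. Broto, R. Levi and B. Oliver, \emph{A geometric construction of saturated fusion systems}, Contemp. Math. 399 (2006), 11--39.
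\bibitem{BK} R. M. Bryant and L. G. Kov\'acs, \emph{Lie representations and groups of prime power order}, J. London Math. Soc. (2) 17 (1978), 415--421.
\bibitem{BHS} D. Bundy, N. Hebbinghaus and B. Stellmacher, \emph{The local $C(G,T)$ theorem}, J. Algebra 300 (2006), 741--789.
\bibitem{Ch} A. Chermak, \emph{Quadratic pairs}, J. Algebra 277 (2004), 36--72.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.
\bibitem{Cr} D. A. Craven, \emph{Control of fusion and solubility in fusion systems}, J. Algebra 323 (2010), 2429--2448.
\bibitem{CG} D. A. Craven and A. Glesser, \emph{Fusion systems on small $p$-groups}, Trans. Amer. Math. Soc. 364 (2012), 5945--5967.
\bibitem{DRV} A. D\'iaz, A. Ruiz and A. Viruel, \emph{All $p$-local finite groups of rank two for odd prime $p$}, Trans. Amer. Math. Soc. 359 (2007), 1725--1764.
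\bibitem{FF} R. J. Flores and R. M. Foote, \emph{Strongly closed subgroups of finite groups}, Adv. Math. 222 (2009), 453--484.
\bibitem{Gor} D. Gorenstein, \emph{Finite Groups}, second edition, Chelsea, 1980.
\bibitem{Gr} V. Grazian, \emph{Fusion systems containing pearls}, J. Algebra 510 (2018), 98--140.
\bibitem{He} E. Henke, \emph{Minimal fusion systems with a unique maximal parabolic}, J. Algebra 333 (2011), 318--367.
\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem{K} M. Y. K{\i}zmaz, \emph{A generalization of Alperin fusion theorem and its applications}, arXiv:2204.11303.
\bibitem{Sta} R. Stancu, \emph{Control of fusion in fusion systems}, J. Algebra Appl. 5 (2006), 817--837.
\bibitem{Ste} B. Stellmacher, \emph{Pushing up}, Arch. Math. 46 (1986), 8--17.
\bibitem{Su} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. 75 (1962), 105--145.
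\end{thebibliography}

\end{document}
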